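\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\om{\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exe}[lemma]{Example}

\begin{document}

\title{Simple Lie antialgebras and half-unital\\
Jordan superalgebras of arbitrary dimension}
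\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ovsienko classified the simple finite-dimensional Lie antialgebras over $\bbR$
and $\bbC$. We obtain the classification in arbitrary dimension, over every field
of characteristic different from~2, and from fewer axioms: we assume only that
right multiplications by odd elements are derivations. A simple algebra of this
kind with non-zero odd part is a tiny Kaplansky superalgebra, a derivation
superalgebra twisted by a line bundle, or, in characteristic~3, a form of $K_9$.
As a consequence, we determine all simple non-unital Jordan superalgebras whose
even part has a unit.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper, $\bbK$ is a field of characteristic different from $2$ and
$\fa=\fa_0\oplus\fa_1$ is a supercommutative $\bbK$-algebra. Thus
$x\cdot y=y\cdot x$ for homogeneous $x,y$, unless both are odd, in which case
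$x\cdot y=-y\cdot x$. Ideals of $\fa$ are graded, and $\fa$ is \textit{simple} if
$\fa\cdot\fa\neq0$ and its only ideals are $0$ and $\fa$.

Lie antialgebras are a class of such algebras introduced by Ovsienko. His
classification \cite[Theorem~5]{Ovs} says that a simple finite-dimensional Lie
antialgebra with $\fa_1\neq0$ is $K_3(\bbC)$ if $\bbK=\bbC$, and is $K_3(\bbR)$ or
$K_3(\bbC)$ if $\bbK=\bbR$. The infinite-dimensional case, which contains the
examples coming from geometry, is left open there. We solve it, for a larger class
of algebras and with no finiteness condition of any kind.

\subsection{The identities}

We call $\fa$ a \textit{weak Lie antialgebra} if
\begin{gather}
\label{W1}
(\a\cdot\b)\cdot a=\a\cdot(\b\cdot a)+\b\cdot(\a\cdot a),\\
\label{W2}
\a\cdot(a\cdot b)=(\a\cdot a)\cdot b+a\cdot(\a\cdot b),\\
\label{W3}
(a\cdot b)\cdot c+(b\cdot c)\cdot a+(c\cdot a)\cdot b=0
\end{gather}
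for all $\a,\b\in\fa_0$ and $a,b,c\in\fa_1$. As observed in \cite{Ovs}, these
identities say exactly that $T_a:x\mapsto x\cdot a$ is an odd derivation of $\fa$
for every $a\in\fa_1$.

A \textit{Lie antialgebra} satisfies two further conditions: $\fa_0$ is
associative, and $\a\cdot(\b\cdot a)=\b\cdot(\a\cdot a)$. We assume neither.

\subsection{Examples}

\textbf{1}.
Let $F$ be a field containing $\bbK$. The \textit{tiny Kaplansky superalgebra}
$K_3(F)$ has an $F$-basis $\{\e;a,b\}$, with $\e$ even and $a,b$ odd, such that
$$
\e\cdot\e=\e,\qquad \e\cdot a=\half a,\qquad \e\cdot b=\half b,\qquad
a\cdot b=\half\e.
$$

\textbf{2}.
Let $A$ be a commutative associative unital $\bbK$-algebra and $L$ an invertible
$A$-module, that is, a finitely generated projective module of rank~1. Let
$$
\partial:L\otimes_AL\to\Der_\bbK(A),\qquad a\otimes b\mapsto\partial_{a,b},
$$
be an $A$-linear map. There is a unique skew-symmetric $\bbK$-bilinear map
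$\br{\,}{\,}:L\times L\to A$ such that
\begin{equation}
\label{Wron}
\br{a}{\a b}=\a\br ab+\partial_{a,b}(\a),
\end{equation}
see Proposition~\ref{ConsProp}. We denote by $\cK(A,L,\partial)$ the space
$A\oplus L$ with the product
$$
\a\cdot\b=\a\b,\qquad \a\cdot a=\half\,\a a,\qquad a\cdot b=\br ab.
$$
The triple $(A,L,\partial)$ is called \textit{simple} if $\partial\neq0$ and the
only ideals of $A$ stable under all the $\partial_{a,b}$ are $0$ and $A$.

If $L=A$, then $\partial_{a,b}=ab\,D$ for a derivation $D$, and
$\br ab=aD(b)-D(a)b$. This is the \textit{full derivation superalgebra} of
\cite{McC}. The algebra $\mathcal{AK}(1)$ of \cite{Ovs} corresponds to
$A=\bbK[x,x^{-1}]$ and $D=d/dx$.

\medskip

\textbf{3}.
In characteristic $3$, the graded tensor product $K_9=K_3\otimes K_3$ is a simple
Jordan superalgebra of dimension $5|4$, see \cite{BE}. Its even part is not
associative. The unit $\e\otimes\e$ of the even part acts by $\half$ on the odd
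part. A \textit{form} of $K_9$ is a superalgebra over a field $F\supset\bbK$ that
becomes isomorphic to $K_9$ over the algebraic closure of $F$.

\subsection{The main results}

\begin{theorem}
\label{MainThm}
The simple weak Lie antialgebras over $\bbK$ with non-zero odd part are exactly
the following:

(a) the algebras $K_3(F)$, where $F$ is a field extension of $\bbK$;

(b) the algebras $\cK(A,L,\partial)$, where $(A,L,\partial)$ is a simple triple;

(c) the forms of $K_9$, if $\bbK$ has characteristic $3$.

\noindent
The three classes are disjoint, and the Lie antialgebras in the list are those of
classes (a) and (b). The field in (a) and the triple in (b) are determined by the
algebra up to isomorphism.
\end{theorem}

In particular, outside characteristic $3$, the two additional axioms of a Lie
antialgebra follow from simplicity when $\fa_1\neq0$. Working without these axioms
is what gives the following application.

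\begin{theorem}
\label{JorThm}
Let $J$ be a simple Jordan superalgebra over $\bbK$, of any dimension, whose even
part has a unit. Then either $J$ is unital, or $J$ is one of the algebras
(a), (b), (c).
\end{theorem}

All the algebras of the list occur, since Lie antialgebras are Jordan
superalgebras \cite{McC,LM1}.

\paragraph*{Earlier work}
The closest result is due to Zelmanov \cite{Z4}. Over an algebraically closed
field, a simple non-unital \textit{finite-dimensional} Jordan superalgebra is
$K_3$, $K_9$, or a full derivation superalgebra. These algebras all have a unital
even part, and Theorem~\ref{JorThm} classifies the algebras with this property in
every dimension.

In infinite dimension, simple Jordan superalgebras are classified in the graded
case of growth one \cite{KMZ} and in the linearly compact case \cite{CK}. The
general problem is the subject of a conjecture of Cantarini and Kac. The recent
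theorems of Shestakov and Zelmanov on this conjecture \cite{SZ1,SZ2} concern
unital superalgebras, so Theorem~\ref{JorThm} is complementary to them. We do not
treat Jordan superalgebras whose even part has no unit.

Half-unital Lie antialgebras go back to Kaplansky and were studied by McCrimmon
\cite{McC}, who proved the simplicity criterion of Example~2 for $L=A$. Twisted
examples on Riemann surfaces are constructed in \cite{LM2}. Differentially simple
even parts and projective odd parts of rank~1 appear, for unital superalgebras, in
the work of Zhelyabin and Shestakov \cite{ZS}. Section~\ref{ComS} follows the ideas
of these papers, and we claim no priority for its constructions.

\paragraph*{The method}
The main difficulty is to show that the multiplications by even elements commute
on $\fa_1$, with the forms of $K_9$ as the only exception. No idempotents are
available at the outset. In Section~\ref{PIS} we carry out a Peirce calculation
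with formal eigenvalues, and obtain a polynomial identity of $\fa_0$ that fails for
symmetric $3\times3$ matrices. Identities of this kind are a standard tool of
Zelmanov's structure theory, cf.\ \cite{MZ}. That theory then reduces the problem
to a computation with $\dim\fa_1=4$.

\section{General properties of simple algebras}
\label{GenS}

From here to the end of Section~\ref{NonComS}, $\fa$ is a simple weak Lie
antialgebra with $\fa_1\neq0$. In this section we rewrite the axioms in terms of
operators on $\fa_1$ and draw the first consequences of simplicity.

\subsection{The even part as an algebra of operators}

Set $A=\fa_0$ and $M=\fa_1$, and write
$$
\a a:=2\,\a\cdot a,\qquad \br ab:=a\cdot b\qquad(\a\in A,\ a,b\in M).
$$
By (\ref{W1}), the space $\{\a\in A:\a M=0\}$ is an ideal of $\fa$, hence zero. We
therefore regard $A$ as a subspace of $\End(M)$. Again by (\ref{W1}), its product
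is $\a\circ\b=\half(\a\b+\b\a)$, so that $A$ is a special Jordan algebra. By
(\ref{W2}), $\br MM\oplus M$ is an ideal, whence
\begin{equation}
\label{Ample}
A=\br MM.
\end{equation}
Let $E\subset\End(M)$ be the associative algebra generated by $A$, and let
$E^\sharp=E+\bbK1$. Square brackets always denote commutators of operators.

The identities (\ref{W2}) and (\ref{W3}) now read
\begin{gather}
\label{Leib}
\br{\a a}b+\br a{\a b}=\a\br ab+\br ab\a,\\
\label{Jac}
\br abc+\br bca+\br cab=0.
\end{gather}
They have two consequences:
\begin{gather}
\label{Quad}
\br{\a a}{\a b}=\a\br ab\a,\\
\label{JacA}
\br ab\a c+\br bc\a a+\br ca\a b=0.
\end{gather}
To get (\ref{Quad}), apply (\ref{Leib}) twice and subtract (\ref{Leib}) for $\a^2$.
To get (\ref{JacA}), add the identities (\ref{Jac}) for the triples $(\a a,b,c)$,
$(a,\a b,c)$ and $(a,b,\a c)$. By (\ref{Leib}) and (\ref{Jac}), the sum is twice
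the left side of (\ref{JacA}).

\paragraph*{Inner derivations}
For $a,b\in M$, the operator $-(T_aT_b+T_bT_a)$ is an even derivation of $\fa$.
Its restriction $D_{a,b}=D_{b,a}$ to $M$ is given by
\begin{equation}
\label{DM}
D_{a,b}\,c=\half\bigl(\br acb+\br bca\bigr)=\br acb-\half\br abc.
\end{equation}
Its value on $\a\in A$ is
\begin{equation}
\label{DA}
[D_{a,b},\a]=\half\bigl(\br a{\a b}+\br b{\a a}\bigr)=\br a{\a b}-\a\circ\br ab.
\end{equation}
Let $\cD$ be the span of the operators $D_{a,b}$. The derivation property gives
\begin{equation}
\label{DD}
[D,D_{a,b}]=D_{Da,b}+D_{a,Db}\qquad(D\in\cD).
\end{equation}
Every $D\in\cD$ acts on $A$, $E$ and $E^\sharp$ by the derivation $D(x)=[D,x]$. A
subspace stable under all these derivations is called \textit{invariant}. For a
word $\theta=D_1\cdots D_n$ in elements of $\cD$, possibly empty, we put
$|\theta|=n$ and $\theta(x)=D_1(\cdots D_n(x)\cdots)$.

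\begin{lemma}
\label{CentLem}
Suppose that $z\in A$ commutes with $E$. Then $D_{a,b}(z)$ commutes with $E$, the
expression $D_{a,b}(z)\,c$ is symmetric in $a,b,c$, and
$$
D_{\a a,b}(z)=\a\,D_{a,b}(z)\qquad(\a\in A).
$$
\end{lemma}

\begin{proof}
Derivations of $E$ preserve its center. By (\ref{DA}), one has
$\br a{zb}=z\br ab+D_{a,b}(z)$. Hence (\ref{Jac}) for the triple $(a,b,zc)$ reduces
to $D_{b,c}(z)\,a=D_{a,c}(z)\,b$, which gives the symmetry. Finally,
$$
D_{\a a,b}(z)\,c=D_{b,c}(z)\,\a a=\a\,D_{b,c}(z)\,a=\a\,D_{a,b}(z)\,c
$$
for every $c\in M$.
\end{proof}

\subsection{Invariant ideals}

\begin{lemma}
\label{IrrLem}
(i) The only subspaces of $M$ stable under $A$ and $\cD$ are $0$ and $M$. In
particular, $IM=M$ for every non-zero invariant ideal $I$ of $E$.

(ii) The only invariant ideals of the Jordan algebra $A$ are $0$ and $A$.
\end{lemma}

\begin{proof}
Part (i). Let $N$ be such a subspace. Then $A\circ\br MN\subset\br MN$ by
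(\ref{Leib}), and $\br MNM\subset N$ by (\ref{DM}). So $\br MN\oplus N$ is an ideal
of $\fa$.

Part (ii). Let $I$ be an invariant ideal and $N=\{b\in M:\br Mb\subset I\}$. Then
$AN\subset N$ by (\ref{Leib}), and $IM\subset N$ by (\ref{DA}). So $I\oplus N$ is
an ideal of $\fa$.
\end{proof}

The next two lemmas are versions of Posner's results on differentially simple
rings \cite{Pos}. Both are proved by the classical device of counting derivatives.

\begin{lemma}
\label{NilLem}
Let $S\subset E$ be an invariant subspace spanned by elements each of which
generates a nilpotent ideal of $E$. Then $S=0$.
\end{lemma}

\begin{proof}
The ideal $I$ generated by $S$ is invariant, and each of its finite subsets lies
in a nilpotent ideal. Suppose that $I\neq0$ and take $0\neq m\in M$. By
Lemma~\ref{IrrLem}, the spaces $E^\sharp\theta m$ span $M$, and $IM=M$. Hence
$m=rm$ for a finite sum $r=\sum x_i\theta_i$ with $x_i\in I$. Choose $\ell\geq1$
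with $|\theta_i|\leq\ell$ for all $i$.

Using $Dx=xD+D(x)$, write $r^n$ as a sum of terms $y_1\cdots y_n\theta$. Here each
$y_j$ is of the form $\eta_j(x_i)$, the $\eta_j$ are words in the letters of the
$\theta_i$, and $\sum_j|\eta_j|\leq n\ell$. In each term, at least $n/2$ factors
have $|\eta_j|\leq2\ell$. These factors belong to a finite subset of $I$ that does
not depend on $n$, hence to a fixed nilpotent ideal. Thus $r^n=0$ for large $n$,
which contradicts $m=r^nm$.
\end{proof}

\begin{lemma}
\label{UnitLem}
(i) The algebra $E$ is not locally nilpotent.

(ii) If $E$ is commutative, then $A=E$ and $1\in A$.
\end{lemma}

\begin{proof}
If $A\circ A=0$, then every element of $A$ generates an ideal of square zero in
$E$, contrary to Lemma~\ref{NilLem}. So $A=A\circ A\subset E^2$ by
Lemma~\ref{IrrLem}(ii).

Fix $0\neq x\in A$. By the same lemma, the elements $\theta(x)$ generate $A$ as an
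ideal of $A$, and hence $E$ as an ideal of $E$. Since $x\in E^2$, it is a finite sum
\begin{equation}
\label{Self}
x=\sum u\,\theta(x)\,v\,\theta'(x)\,w,\qquad u,v,w\in E^\sharp.
\end{equation}
Let $\ell$ bound $|\theta|+|\theta'|$ in this sum. Let $X$ be the finite set of all
$\eta(x)$, where $\eta$ is a word of length at most $\ell$ in the letters that
occur in (\ref{Self}). Applying such an $\eta$ to (\ref{Self}), we obtain a sum of
the same form with $|\theta|+|\theta'|\leq2\ell$. In each term, one of $\theta(x)$,
$\theta'(x)$ lies in $X$, and the other lies in $E$. Therefore
\begin{equation}
\label{Nak}
x\in X\subset EX+XE+EXE.
\end{equation}

Part (i). Let $B$ be the subalgebra generated by $X$ and by the finitely many
elements of $E$ needed in (\ref{Nak}). By iteration, $X\subset B^n$ for all $n$.
So $B$ is not nilpotent.

Part (ii). Here $\a\b=\a\circ\b$, so $A=E$. By (\ref{Nak}) and Nakayama's lemma for
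the module $E^\sharp X$, there is $e\in A$ with $(1-e)x=0$. The elements of $A$
killed by a power of $1-e$ form a non-zero ideal. This ideal is invariant, because
$(1-e)^ny=0$ implies $(1-e)^{n+1}D(y)=0$. It is therefore all of $A$. In
particular, $(1-e)^ne=0$ for some $n$, that is, $(1-e)^{n+1}=(1-e)^n$. It follows
that $(1-e)^nA=0$. Since $AM=M$, we get $(1-e)^n=0$, and so
$1=1-(1-e)^n\in A$.
\end{proof}

\section{A polynomial identity of the even part}
\label{PIS}

Let $H_3(\bbK)$ be the Jordan algebra of symmetric $3\times3$ matrices. This
section is devoted to the following statement.

\begin{proposition}
\label{PIProp}
If $\bbK$ is infinite, then there is a Jordan polynomial that vanishes identically
on $A$ but not on $H_3(\bbK)$.
\end{proposition}

\subsection{Formal eigenvalues}

We view $M$ as a ternary algebra with the product $(u,v,w)\mapsto\br uvw$. A
\textit{monomial} is an expression built from variables by this product. Attach an
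indeterminate $t_x$ to each variable $x$, and a linear form $\ell_u$ to each
monomial $u$, by the rule
$$
\ell_x=t_x,\qquad \ell_{\br uvw}=\ell_u+\ell_v-\ell_w.
$$
A multilinear monomial in $n$ variables defines a multilinear map $M^n\to M$. Given
$t\in A$, polynomials in the $t_x$ act on such maps: $t_x$ replaces the argument
$x$ by $tx$. We say that a polynomial \textit{annihilates} a map if it sends it to
zero for every $t\in A$.

\begin{lemma}
\label{AnnLem}
A multilinear monomial containing a submonomial $\br uvw$ is annihilated by
$(\ell_u-\ell_w)(\ell_v-\ell_w)$.
\end{lemma}

\begin{proof}
By (\ref{Leib}), one has $t\br abc=\br{ta}bc+\br a{tb}c-\br abtc$. By induction,
the action of $\ell_u$ replaces the value of $u$ by $tu$. The polynomial in
question therefore replaces $\br uvw$ by
$$
\br{tu}{tv}w-\br{tu}v\,tw-\br u{tv}\,tw+\br uv\,t^2w.
$$
This is zero by (\ref{Leib}) and (\ref{Quad}).
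\end{proof}

Take nine variables and give them \textit{weights} in $\bbK$: the variable $a_0$
has weight $0$, the variables $b_1,\ldots,b_4$ have weight $1$, and
$c_1,\ldots,c_4$ have weight $-1$. The three weights are distinct. They define a
point $\xi\in\bbK^9$, and the weight of a monomial $u$ is $\ell_u(\xi)$. A monomial
is \textit{forbidden} if it contains a submonomial $\br uvw$ in which the weight of
$w$ differs from the weights of both $u$ and $v$.

Let $T$ be the free ternary algebra on the nine variables, modulo all multilinear
identities of $M$ and all forbidden monomials. The formulas of Section~\ref{GenS}
from (\ref{Leib}) to (\ref{DD}) that are linear in $\a$ remain valid in $T$, with
$\a$ a bracket $\br uv$ and with $D_{u,v}$ defined by (\ref{DM}).

\begin{lemma}
\label{KeyLem}
The following monomial is zero in $T$:
$$
m=\br{b_1}{a_0}\br{c_1}{b_2}\br{b_3}{c_2}\br{c_3}{b_4}\,c_4.
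$$
\end{lemma}

\begin{proof}
Let $T_\lambda$ be the span of the monomials of weight $\lambda$, and let
$\cD_\lambda$ be the span of the operators $D_{u,v}$ with $u,v\in T_\lambda$. By
(\ref{DM}), these operators preserve every $T_\mu$, and
\begin{equation}
\label{Off}
D_{u,v}\,w=\br uwv\qquad(u,v\in T_\lambda,\ w\in T_\mu,\ \mu\neq\lambda).
\end{equation}
By (\ref{DD}), it follows that
\begin{equation}
\label{Both}
[\cD_1,\cD_{-1}]\subset\cD_1\cap\cD_{-1}.
\end{equation}

\textit{Step 1}. Let $a\in T_0$, $b,b'\in T_1$ and $c,c'\in T_{-1}$. The operator
$\br ba$ kills $c$ and $c'$, so it commutes with $D_{c,c'}$ by (\ref{DA}). In view
of (\ref{Off}), this gives
\begin{equation}
\label{Move}
D_{b,\Delta b'}\,a=\br ba\Delta b'=\Delta D_{b,b'}\,a\qquad(\Delta\in\cD_{-1}).
\end{equation}
The same holds with the weights $1$ and $-1$ interchanged.

\textit{Step 2}. Apply (\ref{JacA}) to $a,b,c$ and $\a=\br{b'}{c'}$. One has
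$\a a=0$, while (\ref{Off}) and (\ref{Move}) give
\begin{align*}
\br ab\a c&=\br baD_{c,c'}\,b'=D_{c,c'}D_{b,b'}\,a,\\
\br ca\a b&=\br caD_{b,b'}\,c'=D_{b,b'}D_{c,c'}\,a.
\end{align*}
Hence \textit{the elements of $\cD_1$ anticommute on $T_0$ with those of
$\cD_{-1}$}.

\textit{Step 3}. Set
$$
\Delta_1=D_{b_1,b_2},\quad \Delta_2=D_{c_1,c_2},\quad
\Delta_3=D_{b_3,b_4},\quad \Delta_4=D_{c_3,c_4}.
$$
By (\ref{Both}), the operators $Z=\half[\Delta_2,\Delta_1]$ and
$Z'=\half[\Delta_4,\Delta_3]$ lie in $\cD_1\cap\cD_{-1}$. Restrict all operators to
$T_0$. By Step~2, one has $Z=\Delta_2\Delta_1$ and $Z'=\Delta_4\Delta_3$, and $Z$
anticommutes with each of $\Delta_3$, $\Delta_4$ and $Z'$. So $Z$ both commutes and
anticommutes with $Z'$. Therefore $\Delta_4\Delta_3\Delta_2\Delta_1=Z'Z=0$ on $T_0$.

\textit{Step 4}. Now put $b=\Delta_4b_4$, $c=D_{b_3,b}\,c_2$ and
$b'=D_{c_1,c}\,b_2$. Evaluating $m$ from the right by (\ref{Off}), we find
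$m=D_{b_1,b'}\,a_0$. By (\ref{Move}), the following equalities hold on $T_0$:
$$
D_{b_1,b'}=D_{c_1,c}\,\Delta_1,\qquad
D_{c_1,c}=D_{b_3,b}\,\Delta_2,\qquad
D_{b_3,b}=\Delta_4\Delta_3.
$$
Thus $m=\Delta_4\Delta_3\Delta_2\Delta_1a_0=0$.
\end{proof}

\subsection{Proof of Proposition \ref{PIProp}}

The relations defining $T$ are homogeneous in each variable. By
Lemma~\ref{KeyLem}, the map $M^9\to M$ defined by $m$ is thus a linear combination
of maps defined by forbidden multilinear monomials. By Lemma~\ref{AnnLem}, each of
these is annihilated by a polynomial that does not vanish at $\xi$. The product $p$
of these polynomials annihilates $m$, and $p(\xi)\neq0$.

Rename the variables so that $m=\br{x_1}{y_1}\cdots\br{x_4}{y_4}\,z$. The group
$G=(\bbZ/2\bbZ)^4$ generated by the transpositions $x_i\leftrightarrow y_i$ changes
$m$ only by signs, so it preserves the ideal of polynomials annihilating $m$. Since
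$\bbK$ is infinite, some linear combination $p'$ of the $G$-translates of $p$
vanishes at no point of the orbit $G\xi$. The product $P$ of the $G$-translates of
$p'$ is $G$-invariant, annihilates $m$, and satisfies $P(\xi)\neq0$.

Being invariant, $P$ is a polynomial in $t_{x_i}+t_{y_i}$, $t_{x_i}t_{y_i}$ and
$t_z$. Put $\a_i=\br{x_i}{y_i}$. By (\ref{Leib}) and (\ref{Quad}), these
generators act by
$$
\a_i\mapsto t\a_i+\a_it,\qquad \a_i\mapsto t\a_it,\qquad z\mapsto tz.
$$
Substitute for them $s_{i-1}+s_i$, $s_{i-1}s_i$ and $s_4$, respectively. We obtain
a polynomial $q=\sum q_{n_0\ldots n_4}s_0^{n_0}\cdots s_4^{n_4}$ such that
\begin{equation}
\label{Weak}
\sum q_{n_0\ldots n_4}\;
t^{n_0}\a_1\,t^{n_1}\a_2\,t^{n_2}\a_3\,t^{n_3}\a_4\,t^{n_4}=0
\end{equation}
in $E$. By (\ref{Ample}), this holds for all $t,\a_1,\ldots,\a_4\in A$. The weights
in the four brackets of $m$ are $\{0,1\}$, $\{1,-1\}$, $\{-1,1\}$, $\{1,-1\}$, and
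$z$ has weight $-1$. Hence
$$
q(0,1,-1,1,-1)=P(\xi)\neq0.
$$

Let $f(t,\a,\b)$ be the left side of (\ref{Weak}) with $\a_1=\a$ and
$\a_2=\a_3=\a_4=\b$, viewed in the free associative algebra on $t,\a,\b$. Let $*$
be the reversal involution. By Cohn's theorem, the $*$-symmetric elements of a free
associative algebra on three generators are Jordan polynomials, see
\cite[Chapter~I]{Jac}. So $h=ff^*$ is a Jordan polynomial, and it vanishes on $A$.

In $H_3(\bbK)$, take $t=\mathrm{diag}(0,1,-1)$, $\a=e_{12}+e_{21}$ and
$\b=e_{23}+e_{32}$. The only non-zero product of matrix units in the expansion of
$\a\b^3$ is $e_{12}e_{23}e_{32}e_{23}$. Therefore $f=P(\xi)\,e_{13}$ and
$h=P(\xi)^2e_{11}\neq0$.

This proves Proposition~\ref{PIProp}.

\section{The classification}

We prove Theorem~\ref{MainThm} in two parts, according to whether $E$ is
commutative. We then deduce Theorem~\ref{JorThm} and make the list explicit in two
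cases.

\subsection{The commutative case}
\label{ComS}

We first justify Example~2.

\begin{proposition}
\label{ConsProp}
For every triple $(A,L,\partial)$, there is a unique skew-symmetric bracket
satisfying (\ref{Wron}), and $\cK(A,L,\partial)$ is a Lie antialgebra. If the
triple is simple, then so is this algebra.
\end{proposition}

\begin{proof}
Since $L$ is locally free of rank 1, every $A$-multilinear map on $L$ is symmetric.
In particular, $\partial_{a,b}$ is symmetric in $a,b$, the expression
$\partial_{a,b}(\a)\,c$ is symmetric in $a,b,c$, and a skew-symmetric
$A$-multilinear map in two or more arguments is zero. The last fact gives
uniqueness. For existence, choose $b_i\in L$ and $\varphi_i\in\mathrm{Hom}_A(L,A)$
with $\sum\varphi_i(c)\,b_i=c$ for all $c$. Then
$$
\br ab=\sum_i\bigl(\partial_{a,b_i}(\varphi_i(b))-\partial_{b,b_i}(\varphi_i(a))\bigr)
$$
satisfies (\ref{Wron}).

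The only axioms that need checking are (\ref{Leib}) and (\ref{Jac}). The first
follows from (\ref{Wron}) and skew-symmetry. The left side $j(a,b,c)$ of the second
is skew-symmetric, and
$$
j(a,b,\a c)-\a\,j(a,b,c)=\partial_{b,c}(\a)\,a-\partial_{a,c}(\a)\,b=0.
$$
So $j$ is $A$-trilinear, hence zero.

Let the triple be simple. The span of the elements $\partial_{a,b}(\a)$ is a
non-zero stable ideal of $A$, so there is a relation
\begin{equation}
\label{One}
1=\sum_i\partial_{u_i,v_i}(\a_i).
\end{equation}
Let $I\oplus N$ be an ideal of $\cK(A,L,\partial)$. By (\ref{Wron}), $I$ is stable
under all $\partial_{a,b}$. If $I=A$, then $N=L$. If $I=0$, then (\ref{Wron}) gives
$\partial_{a,n}=0$ for all $a\in L$ and $n\in N$. By (\ref{One}) and symmetry,
$n=\sum\partial_{u_i,n}(\a_i)\,v_i=0$.
\end{proof}

\begin{proposition}
\label{ComProp}
If $E$ is commutative, then $\fa$ belongs to class (a) or (b).
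\end{proposition}

\begin{proof}
By Lemma~\ref{UnitLem}, $A$ is a commutative associative unital algebra and $M$ is
a unital $A$-module. Put $\partial_{a,b}(\a)=D_{a,b}(\a)$. By Lemma~\ref{CentLem},
$\partial$ is $A$-bilinear, and (\ref{DA}) is the identity (\ref{Wron}). By
Lemma~\ref{IrrLem}(ii), the only stable ideals of $A$ are $0$ and $A$.

If $\partial=0$, then $A$ is a field and the bracket is $A$-bilinear. By
(\ref{Ample}), there are $a,b$ with $\br ab=\half$. By (\ref{Jac}), they form a
basis of $M$ over $A$. Hence $\fa\cong K_3(A)$.

If $\partial\neq0$, then there is again a relation (\ref{One}). The $A$-linear
forms $\varphi_i(c)=\partial_{u_i,c}(\a_i)$ satisfy
$$
\sum_i\varphi_i(v_i)=1,\qquad \varphi_i(v_i)\,c=\varphi_i(c)\,v_i,
$$
the second equality by Lemma~\ref{CentLem}. Thus $c=\sum\varphi_i(c)\,v_i$, and $M$
is finitely generated and projective. After inverting $\varphi_i(v_i)$, it becomes
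free with basis $v_i$. So $M$ is invertible, and $\fa=\cK(A,M,\partial)$ with a
simple triple.
\end{proof}

\subsection{The non-commutative case}
\label{NonComS}

\begin{proposition}
\label{NonComProp}
Let $\bbK$ be algebraically closed. Suppose that $E$ is not commutative and that
every even operator on $\fa$ commuting with all multiplications is a scalar. Then
$\bbK$ has characteristic $3$, and these conditions determine $\fa$ up to
isomorphism.
\end{proposition}

We keep these assumptions throughout Section~\ref{NonComS}.

\paragraph*{Three facts about Jordan algebras}
Let $B$ be a Jordan algebra over a field of characteristic different from $2$. We
use the following results.

\begin{enumerate}
\item[(J1)]
The McCrimmon radical $\cM(B)$ is the intersection of the ideals $P$ such that
$B/P$ is prime and non-degenerate. It is locally nilpotent (Zelmanov
\cite{Z1,Z3}).

\item[(J2)]
If $B$ is special and locally nilpotent, then every associative envelope of $B$ is
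locally nilpotent (Skosyrskii \cite{Sko}).

\item[(J3)]
Let $B$ be prime and non-degenerate, and let it satisfy an identity that fails in
some special Jordan algebra. Then its center is a non-zero domain. The algebra of
central fractions of $B$ is simple, and is either finite-dimensional over its
center or the algebra of a symmetric bilinear form (Zelmanov \cite{Z2}).
\end{enumerate}

We also recall that a simple finite-dimensional Jordan algebra over an
algebraically closed field $F$ is $F$ itself, or the algebra of a bilinear form, or
contains $H_3(F)$, see \cite[Chapter~V]{Jac}.

\paragraph*{The even part is the algebra of a bilinear form}
The expression
$$
\zeta(\a,\b)=[\a,\b]^2=2\,\a\circ(\b\a\b)-\a\b^2\a-\b\a^2\b
$$
is a Jordan polynomial. In the algebra $F1\oplus V$ of a bilinear form, its values
are scalars:
\begin{equation}
\label{Zeta}
\zeta(\lambda+v,\,\mu+w)=4\bigl((v\circ w)^2-v^2w^2\bigr)
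\qquad(\lambda,\mu\in F,\ v,w\in V).
\end{equation}

\begin{lemma}
\label{ZetaLem}
The values of $\zeta$ on $A$ lie in $\bbK1$, and they are not all zero.
\end{lemma}

\begin{proof}
\textit{Step 1}. The associator in $A$ is
$$
(z,x,y):=(z\circ x)\circ y-z\circ(x\circ y)=\tfrac14\,[x,[z,y]].
$$
We claim that the invariant subspace $Z=\{z\in A:(z,A,A)=0\}$ commutes with $E$.
For $z\in Z$ and $y\in A$, the elements $c=[z,y]$ and $[z,y^2]=2yc$ are central in
$E$. Hence $c^2=[z,yc]=0$, and $c$ generates a nilpotent ideal. By
Lemma~\ref{NilLem}, the invariant subspace $[Z,A]$ is zero, as claimed.

\textit{Step 2}. By (J1), (J2) and Lemma~\ref{UnitLem}(i), one has $\cM(A)\neq A$.
An invariant subspace of $A$ generates an invariant ideal. So, by
Lemma~\ref{IrrLem}(ii), \textit{an invariant subspace contained in $\cM(A)$ is
zero}.

\textit{Step 3}. Let $B$ be a non-zero prime non-degenerate quotient of $A$. It
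satisfies the identity $h$ of Proposition~\ref{PIProp}, so (J3) applies. Take the
algebra of central fractions of $B$ and extend scalars to the algebraic closure $F$
of its center. The resulting simple algebra $\widetilde B$ is spanned over $F$ by
$B$. Since $\bbK$ is infinite, $\widetilde B$ satisfies $h$, and so it does not
contain $H_3(F)$. Thus $\widetilde B=F$, or $\widetilde B=F1\oplus V$ with a
non-degenerate form and $\dim V\geq2$.

By (\ref{Zeta}) and (J1), all associators $(\zeta(\a,\b),x,y)$ of $A$ lie in
$\cM(A)$. Their span is invariant, because the span of the values of $\zeta$
contains the values of its linearizations. By Step~2, the values of $\zeta$ lie in
$Z$.

If these values were all zero, then (\ref{Zeta}) would force $\widetilde B=F$ for
every $B$. All associators of $A$ would then lie in $\cM(A)$, hence vanish by
Step~2. By Step~1, $E$ would be commutative, contrary to our assumption.

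\textit{Step 4}. It remains to show that $Z\subset\bbK1$. Let $z\in Z$. By
Lemma~\ref{CentLem}, both $D_{a,b}(z)$ and $\a D_{a,b}(z)$ are central in $E$, for
every $\a\in A$. Hence $D_{a,b}(z)\,I=0$, where $I$ is the ideal of $E$ generated
by $[A,A]$. This ideal is non-zero and invariant, so $IM=M$ and $D_{a,b}(z)=0$. By
(\ref{DA}), we get $\br a{zb}=z\br ab$. The even operator $\a+a\mapsto z\a+za$
therefore commutes with all multiplications of $\fa$, and is a scalar.
\end{proof}

\begin{lemma}
\label{SpinLem}
One has $A=\bbK1\oplus V$, where $V\circ V=\bbK1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ZetaLem}, $1\in A$. Let $\a,\b\in A$ be such that $\d=[\a,\b]$ has
non-zero square. Linearizing $\zeta$, we see that $[\gamma,\b]\circ\d$ is a scalar
for every $\gamma\in A$. Put $\bar\a=\d\a\d^{-1}$. For $\gamma=\a^2$, we find
$$
[\a^2,\b]\circ\d=(\a\d+\d\a)\circ\d=\d^2(\a+\bar\a),
$$
so that $\tau=\a+\bar\a$ is a scalar. Thus $\a$ and $\bar\a$ commute. Conjugation
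by $\d$ interchanges them, so $\a\bar\a$ commutes with $\d$. For $\gamma=\a^3$, we
find
$$
[\a^3,\b]\circ\d=\bigl((\a^2+\a\bar\a+\bar\a^2)\,\d\bigr)\circ\d
=\d^2(\tau^2-\a\bar\a).
$$
Hence $\a(\tau-\a)$ is a scalar, and $1,\a,\a^2$ are linearly dependent.

For any $\a'\in A$, this argument applies to $\a'+\lambda\a$ for all but finitely
many $\lambda\in\bbK$. Linear dependence is a polynomial condition on $\lambda$, so
it also holds for $\lambda=0$. Every element of $A$ is therefore quadratic over
$\bbK$. As for any quadratic algebra in characteristic different from $2$, the
elements of trace zero form a complement $V$ to $\bbK1$ with
$V\circ V\subset\bbK1$. Finally, $V\circ V\neq0$ by (\ref{Zeta}) and
Lemma~\ref{ZetaLem}.
\end{proof}

\paragraph*{Proof of Proposition \ref{NonComProp}}
Choose $v\in V$ with $v^2=1$. The idempotents $e_1=\half(1+v)$ and
$e_2=\half(1-v)$ are non-zero. Put $U=e_1M$ and $W=e_2M$. Then
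$A=\bbK e_1\oplus\bbK e_2\oplus v^\perp$, where the subspace $v^\perp\subset V$
anticommutes with $v$. It is non-zero because $E$ is not commutative.

By (\ref{Leib}) with $\a=v$, and by (\ref{Ample}),
$$
\br UU=\bbK e_1,\qquad \br WW=\bbK e_2,\qquad \br UW=v^\perp.
$$
Write $\br ab=\om(a,b)\,e_1$ on $U$ and $\br cd=\om'(c,d)\,e_2$ on $W$. Both forms
are non-zero, so (\ref{Jac}) gives $\dim U=\dim W=2$. By (\ref{DM}),
\begin{equation}
\label{Mixed}
\br acb=D_{a,b}\,c,\qquad \br acd=-D_{c,d}\,a\qquad(a,b\in U,\ c,d\in W).
\end{equation}

Let $\cD_U$ be the span of the $D_{a,b}$ with $a,b\in U$, and define $\cD_W$ in
the same way. By (\ref{DA}), these operators commute with $e_1$ and $e_2$. They
therefore preserve $U$, $W$, $\om$ and $\om'$. By (\ref{DD}), $\cD_U$ and $\cD_W$
are Lie subalgebras of $\Sl(U)\oplus\Sl(W)$ that normalize each other. For
$a,b\in U$, the restriction of $D_{a,b}$ to $U$ is
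$$
d_{a,b}=\half\bigl(\om(a,\cdot)\,b+\om(b,\cdot)\,a\bigr),
$$
and this formula identifies $S^2U$ with $\Sl(U)$. So $\cD_U$ is the graph of a
homomorphism $\Sl(U)\to\Sl(W)$. Likewise, $\cD_W$ is the graph of a homomorphism in
the opposite direction.

Since $\br UW\neq0$, one of the two homomorphisms is non-zero by (\ref{Mixed}), say
the first. It is then an isomorphism, and is induced by a linear isomorphism
$U\to W$, $a\mapsto\bar a$. After rescaling, $\om'(\bar a,\bar b)=\om(a,b)$. Now
$\cD_U$ is the diagonal in $\Sl_2\oplus\Sl_2$. The diagonal is its own normalizer,
so $\cD_W=\cD_U$. Formula (\ref{Mixed}) becomes
\begin{equation}
\label{Table}
\br a{\bar c}\,b=\overline{d_{a,b}\,c},\qquad
\br a{\bar c}\,\bar b=-d_{c,b}\,a\qquad(a,b,c\in U).
\end{equation}
The bracket $M\times M\to\End(M)$ is now completely determined, and its values span
$A$. This proves uniqueness.

To find the characteristic, use the identity
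$$
d_{a,b}\,c-d_{c,b}\,a=\tfrac32\,\om(a,c)\,b,
$$
which follows from (\ref{Jac}) on $U$. Fix $a,c\in U$ with $\om(a,c)=1$, and let
$\sigma\in\End(M)$ interchange $b$ and $\bar b$ for every $b\in U$. Then
(\ref{Table}) gives
$$
\br a{\bar c}-\br c{\bar a}=\tfrac32\,\sigma,\qquad
\bigl(\sigma\br a{\bar c}+\br a{\bar c}\sigma\bigr)\,b=\tfrac32\,b.
$$
Suppose that $3\neq0$ in $\bbK$. The first equality shows that $\sigma\in A$. By
(\ref{Leib}),
$$
\sigma\br a{\bar c}+\br a{\bar c}\sigma=\br{\bar a}{\bar c}+\br ac=e_2+e_1=1,
$$
which contradicts the second equality. This proves Proposition~\ref{NonComProp}.

\subsection{Jordan superalgebras and the end of the proofs}

The link with Jordan superalgebras is a standard Peirce argument.

\begin{lemma}
\label{PeirceLem}
Let $J$ be a simple non-unital Jordan superalgebra whose even part has a unit $e$.
Then $J$ is a weak Lie antialgebra with non-zero odd part.
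\end{lemma}

\begin{proof}
Let $J=J(1)\oplus J(\half)\oplus J(0)$ be the Peirce decomposition with respect to
$e$. The Peirce rules include
$$
J(0)\cdot J(1)=0,\qquad J(0)\cdot J(0)\subset J(0),\qquad
\bigl(J(0)+J(1)\bigr)\cdot J(\half)\subset J(\half).
$$
The spaces $J(0)$ and $J(\half)$ are purely odd, while a product of odd elements is
even. So $J(0)\cdot J=0$, and $J(0)=0$ by simplicity. Since $e$ is not a unit of
$J$, one has $J(\half)\neq0$.

The Grassmann envelope of $J$ satisfies the linearized Jordan identity
$$
(xy)(zw)+(xz)(yw)+(xw)(yz)=((xy)z)w+((xw)z)y+((yw)z)x.
$$
In the envelope, let $\a,\b$ have Peirce eigenvalue $1$, and let $a,b,c$ have
eigenvalue $\half$. Substituting $(\a,a,\b,e)$, $(\a,a,b,e)$ and $(a,b,e,c)$ for
$(x,y,z,w)$, we obtain (\ref{W1}), (\ref{W2}) and (\ref{W3}) for these elements.
The second of these identities shows that $J(\half)+J(\half)\cdot J(\half)$ is an
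ideal, hence equal to $J$. So $J(\half)$ is the whole odd part and $J(1)$ is the
even part. The three identities are then the axioms of a weak Lie antialgebra.
\end{proof}

\paragraph*{Proof of Theorem \ref{MainThm}}
The algebras $K_3(F)$ are simple Lie antialgebras, and so are the algebras of class
(b), by Proposition~\ref{ConsProp}. By Lemma~\ref{PeirceLem}, $K_9$ is a simple
weak Lie antialgebra, and hence so are its forms. They are not Lie antialgebras,
since their even parts are not associative. In classes (a) and (b), the algebra
$A=\fa_0$, the module $\fa_1$ and the map $\partial$ are recovered from the product
by (\ref{Wron}), and $\partial=0$ exactly in class (a). This proves the assertions
on disjointness and uniqueness.

Conversely, let $\fa$ be a simple weak Lie antialgebra with $\fa_1\neq0$. If $E$ is
commutative, apply Proposition~\ref{ComProp}. Otherwise, consider $\fa$ as an
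irreducible module over the algebra generated by the multiplications and the parity
automorphism. Its endomorphism ring $F$ is the even centroid of $\fa$, which is a
field. By the density theorem, $\fa\otimes_F\overline F$ is simple with even
centroid $\overline F$. The axioms are multilinear, and $E$ remains
non-commutative. So this algebra satisfies the assumptions of
Proposition~\ref{NonComProp} over $\overline F$, and the characteristic is $3$. The
algebra $K_9$ over $\overline F$ satisfies the same assumptions. By uniqueness,
$\fa\otimes_F\overline F\cong K_9$.

This proves Theorem~\ref{MainThm}.

\paragraph*{Proof of Theorem \ref{JorThm}}
Combine Lemma~\ref{PeirceLem} with Theorem~\ref{MainThm}.

\subsection{Finite dimension and algebraic curves}

Let $\bbK$ have characteristic $0$. We use two facts from \cite{Sei}. The
derivations of a finitely generated commutative $\bbK$-algebra preserve its minimal
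prime ideals. If the algebra is a domain, they also preserve the ideal of its
singular locus. Hence, in a simple triple with $A$ finitely generated, $A$ is the
ring of functions on a smooth irreducible affine variety.

If $A$ is finite-dimensional, it is then a finite field extension of $\bbK$, which
has no non-zero derivations. So the finite-dimensional algebras of
Theorem~\ref{MainThm} are the $K_3(F)$ with $[F:\bbK]<\infty$. For $\bbK=\bbR$ and
$\bbK=\bbC$, this is Ovsienko's theorem. The next case is that of curves.

\begin{cor}
Let $\bbK$ be algebraically closed of characteristic $0$. The simple Lie
antialgebras whose even part is finitely generated of Krull dimension $1$ are
exactly the algebras $\cK(\bbK[X],L,\partial)$, where $X$ is a smooth irreducible
affine curve and $\partial$ is an isomorphism of $L\otimes L$ onto the module of
vector fields on $X$.
\end{cor}

\begin{proof}
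The even part of such an algebra is not a field, so the algebra has non-zero odd
part and belongs to class (b). The curve $X$ is smooth and irreducible by the above.
By (\ref{One}), the map of line bundles $\partial$ vanishes nowhere, so it is an
isomorphism. Conversely, such a triple is simple: a vector field that does not
vanish at a point lowers every positive order of vanishing at that point.
\end{proof}

These are the algebras of Krichever--Novikov type of \cite{LM2}, provided that the
square root of the tangent bundle is allowed to be any square root on the punctured
curve. The corollary says that there are no others.

\begin{exe}
The twisting is necessary. Let $X$ be a complex elliptic curve minus its origin.
Its tangent bundle is trivial, and a point of order $2$ gives a non-trivial line
bundle $L$ with trivial square. The odd part of the resulting simple algebra is not
a free module, so this algebra is not a full derivation superalgebra.
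\end{exe}

\begin{exe}
Every positive Krull dimension occurs. Let $A=\bbC[x_1^{\pm1},\ldots,x_n^{\pm1}]$,
$L=A$ and $D=\sum\lambda_ix_i\,\partial/\partial x_i$, where the $\lambda_i$ are
linearly independent over $\mathbb{Q}$. The monomials are eigenvectors of $D$ with
distinct eigenvalues. A non-zero $D$-stable ideal thus contains a monomial, so the
triple is simple.
\end{exe}

\end{document}
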